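\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{exa}[theo]{Example}
\newtheorem{que}[theo]{Question}

\title[The Eisenbud--Goto bound without intermediate cohomology]{The Eisenbud--Goto bound for smooth varieties without intermediate cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^r$ be a smooth, nondegenerate, complex projective variety of dimension $n$, degree $d$ and codimension $e$, with $H^i(\OO_X(j))=0$ for $0<i<n$ and all $j$. We prove the Eisenbud--Goto inequality $\reg X\le d-e+1$ when $r\ge 2n+1$. This settles the regularity conjecture, in all dimensions and degrees, for every embedding of a Fano or Calabi--Yau manifold in that range, and for every isomorphic projection of an arithmetically Cohen--Macaulay manifold whose secant variety has dimension $2n+1$.
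\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\PP^r$ be a smooth, nondegenerate, rational curve of degree $d$. Hypersurfaces of degree greater than $d-r$ cut complete linear series on $C$. This special case of a theorem of L.~Gruson, R.~Lazarsfeld and C.~Peskine (\cite{GLP}) follows from three facts about the graded module $M=\bigoplus_k H^1(\II_C(k))$:

1) $M$ has finite length,

2) $M$ is generated by $d-r$ elements of degree $1$, with linear relations,

3) a module of finite length with $b$ generators of degree $1$ and linear relations vanishes in degrees greater than $b$.

The first is clear. The second holds because the section ring of $C$ is Cohen--Macaulay of regularity $1$. The third is read off the Buchsbaum--Rim complex. Our aim is to extend this argument to Cohen--Macaulay section rings of any dimension and any regularity.

Throughout, $X\subset\PP^r$ is a smooth, connected, nondegenerate, complex projective variety of dimension $n\ge1$, degree $d$ and codimension $e=r-n\ge2$. Its regularity $\reg X$ is the least $m$ such that $H^i(\II_X(m-i))=0$ for all $i>0$. We say that $X$ has \emph{no intermediate cohomology} if
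$$H^i(X,\OO_X(j))=0\qquad\text{for } 0<i<n \text{ and } j\in\mathbb Z.$$
This is a property of the line bundle $\OO_X(1)$. It does not involve the linear system which embeds $X$, and $X$ need not be linearly normal.

D.~Eisenbud and S.~Goto conjectured in \cite{EG} that $\reg X\le d-e+1$. For singular varieties this is false, as J.~McCullough and I.~Peeva showed (\cite{MP}). It is true for curves (\cite{GLP}) and, by work of H.~Pinkham and R.~Lazarsfeld, for smooth surfaces (\cite{Pi}, \cite{La}). S.~Kwak obtained the bound $d-e+2$ for smooth threefolds, and bounds with larger additive constants up to dimension $6$ (\cite{Kw1}, \cite{Kw2}). These results on surfaces and beyond use the fibers of a general projection, which become very complicated in high dimension (see \cite{BE}). In arbitrary dimension, A.~Noma, S.~Kwak and J.~Park proved that $\OO_X$ is $(d-e)$-regular (\cite{No2}, \cite{KP}). The problem is thereby reduced to the vanishing of $H^1(\II_X(d-e))$. The general bound proved in \cite{KP} is $\reg X\le n(d-2)+1$.

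Among varieties with no intermediate cohomology, the conjecture is classical for the projectively normal ones (\cite{EG}). Their projections have been treated in two situations. The first is that of a variety with linear syzygies for many steps, projected from a center which is small compared with the number of steps (\cite{KPe}, \cite{AK}). There $M$ has a linear presentation, as for rational curves. The second is that of monomial projections of Veronese varieties (\cite{HH}; see also \cite{GGG}).

We need no assumption on the syzygies or on the center of projection.

\begin{theo}[Regularity Theorem]\label{main}
Assume that $X\subset\PP^r$ has no intermediate cohomology and that $r\ge 2n+1$. Then
$$\reg X\le d-e+1.$$
\end{theo}

\begin{rems}
1) The range $r\ge2n+1$ is the one in which every smooth $n$-fold can be embedded. The bound is attained in every dimension (Example \ref{scroll}).

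2) We do not prove the conjecture for all smooth varieties. The role of the two hypotheses is discussed in the last section.
\end{rems}

\begin{coro}\label{fano}
The inequality $\reg X\le d-e+1$ holds in each of the following cases.

1) $r\ge2n+1$, $H^i(\OO_X)=0$ for $0<i<n$, and $\OO_X(1)\otimes\omega_X^{-1}$ is nef and big. This includes all embeddings with $r\ge 2n+1$ of Fano manifolds, and of Calabi--Yau manifolds in the strict sense.

2) $X$ is an isomorphic linear projection of a smooth arithmetically Cohen--Macaulay variety whose secant variety has dimension $2n+1$.
\end{coro}

Indeed, in case 1) there is no intermediate cohomology by the Kodaira and Kawamata--Viehweg vanishing theorems. In case 2) the center of projection misses the secant variety, which forces $r\ge2n+1$.

Theorem \ref{main} comes from a finer statement, valid in any codimension. Put $S=\CC[x_0,\dots,x_r]$ and $R=\bigoplus_j H^0(\OO_X(j))$. The variety $X$ has no intermediate cohomology exactly when $R$ is Cohen--Macaulay. We then write
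$$\sum_j(\dim R_j)t^j=\frac{h_0+h_1t+\dots+h_\tau t^\tau}{(1-t)^{n+1}},\qquad h_\tau\ne0.$$
Here $h_0=1$ and $\sum h_i=d$, and $\tau$ is the regularity of the $S$-module $R$. We shall see in Proposition \ref{generalY} that $h_0,\dots,h_\tau$ are positive.

\begin{theo}[$h$-vector Theorem]\label{hvector}
If $X$ has no intermediate cohomology, then
$$\reg X\le h_1-e+2+\sum_{i=2}^{\tau}\max(1,\ h_i+n+1-e).$$
\end{theo}

When $e\ge n+1$, the $i$-th term of the sum is at most $h_i$, and Theorem \ref{main} follows. When $e\ge n+2$, that term is smaller than $h_i$ unless $h_i=1$. Proposition \ref{generalY} gives $h_i\ge e$ for $0<i<\tau$, so we also obtain a restriction on the extremal cases.

\begin{coro}
Assume that $X$ has no intermediate cohomology, that $r\ge2n+2$ and that $\reg X=d-e+1$. Then $d\le h_1+2$. In other words, the linearly normal model of $X$ has degree at most its codimension plus $2$.
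\end{coro}

The $h$-vector Theorem rests in turn on a generalization of fact 3). Let $\mm$ be the irrelevant ideal of $S$, and let $I_Y\subset S$ denote the ideal of a linear subspace $Y\subset\PP^r$. For a finitely generated graded $S$-module $M$ and a point $p\in\PP^r$, put
$$b_i=\dim(M/\mm M)_i,\qquad c_i(p)=\dim(\mm M/I_pM)_i.$$
The function $c_i$ is upper semicontinuous. Consider the pairs $(c,\Sigma)$, where $c\ge1$ is an integer and $\Sigma\subset\PP^r$ is an irreducible closed subvariety of positive dimension on which $c_i\ge c$. Let $\nu_i$ be the maximum of $c+\dim\Sigma$ over these pairs, and put $\nu_i=1$ if there is no such pair.

\begin{theo}[Top Degree Theorem]\label{top}
Let $r\ge2$, and let $M$ be a graded $S$-module of finite length. Assume that its minimal generators have degrees between $1$ and $\tau$, and that its minimal relations have degrees at most $\tau+1$. Then
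$$M_k=0\qquad\text{for}\quad k>b_1+\sum_{i=2}^{\tau}(b_i+\nu_i).$$
\end{theo}

The Buchsbaum--Rim complex gives bounds in terms of the degrees of a presentation (see \cite{CFN}). What is gained here is that the numbers $c_i(p)$ can be estimated one point at a time. For each $p$ we may use a linear section of $X$ which is general among those through $p$. Such a section is reduced, and the special fibers of a projection never appear.

Section 2 contains the proof of Theorem \ref{top}. As in \cite{La}, we write a vector bundle as a twisted exterior power of its dual. We then filter the corresponding complex and, in the spirit of \cite{GLP}, discard the pieces whose homology has small support.

In Section 3 we restrict $R$ to finite linear sections of $X$, and prove two inequalities of Castelnuovo type.

Theorem \ref{hvector} is proved in Section 4. Section 5 gathers examples and questions.

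\section{Modules of finite length and exterior powers}

In this section $M$ is a nonzero module as in Theorem \ref{top}. Let $a_j$ be the number of its minimal relations of degree $j+1$. Since $M$ has finite length, its minimal presentation gives an exact sequence of vector bundles on $\PP^r$,
$$0\to E\to\bigoplus_{j=1}^{\tau}\OO(-j-1)^{a_j}\to\bigoplus_{j=1}^{\tau}\OO(-j)^{b_j}\to0,$$
and $M_k=H^1(E(k))$ for all $k$.

Put $A_j=\OO(j)^{b_j}$ and $B_j=\OO(j+1)^{a_j}$. By minimality, the transposed map sends $A_j$ into $\bigoplus_{l\ge j}B_l$. It therefore induces complexes
$$L_i=[A_i\to B_i],\qquad G_i=\Big[\bigoplus_{j<i}A_j\to\bigoplus_{j<i}B_j\Big],$$
which we place in cohomological degrees $-1$ and $0$. They fit into termwise split exact sequences
\begin{equation}\label{strands}
0\to L_i\to G_{i+1}\to G_i\to0\qquad(1\le i\le\tau).
\end{equation}
We have $G_1=0$, and $G_{\tau+1}$ is a resolution of $E^*$. We set $N_i=\sum_{j<i}(a_j-b_j)$, so that $E$ has rank $N_{\tau+1}$. The fiber at $p$ of a complex $C$ of vector bundles is denoted by $C|_p$.

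\begin{lem}\label{fiber}
For $2\le i\le\tau$, the spaces $H^{-1}(G_i|_p)$ and $H^0(G_i|_p)$ have dimensions $c_i(p)$ and $N_i+c_i(p)$.
\end{lem}

\begin{proof}
The transpose of $G_i$ is the part of the presentation formed by the generators of degree $<i$ and the relations of degree $\le i$. These relations involve no other generator. So the module $M'$ presented by this part satisfies $M'_{i-1}=M_{i-1}$ and $M'_i=(\mm M)_i$. Hence $\dim(M'/I_pM')_i=c_i(p)$.

The ring $S/I_p$ is a polynomial ring in one variable, and all generators and relations of $M'$ have degree $\le i$. The degree $i$ part of the presentation of $M'/I_pM'$ is thus the presentation matrix of $M'$ evaluated at $p$. Its cokernel is dual to $H^{-1}(G_i|_p)$. This gives the first dimension, and the second follows from the Euler characteristic.
\end{proof}

Let $G=[A\to B]$ be a complex of vector bundles in degrees $-1$ and $0$. Its exterior power $\Lambda^uG$ is the Koszul complex having $\Sym^aA\otimes\Lambda^{u-a}B$ in degree $-a$. We use the following standard properties, valid in characteristic zero (see \cite[Section 2.4]{We} for exterior powers of complexes).

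(P1) The formation of $\Lambda^uG$ commutes with taking fibers, and
$$H^{-a}(\Lambda^uG|_p)\simeq\Sym^aH^{-1}(G|_p)\otimes\Lambda^{u-a}H^0(G|_p).$$

(P2) If $A$ is a subbundle of $B$, then $\Lambda^uG$ is a resolution of $\Lambda^u(B/A)$.

(P3) A termwise split exact sequence $0\to G'\to G\to G''\to0$ gives a filtration of $\Lambda^uG$ by subcomplexes, with quotients $\Lambda^{u-v}G'\otimes\Lambda^vG''$ for $0\le v\le u$.

Call a bounded complex $C$ of vector bundles, in degrees $\le0$, \emph{negligible} if
$$\dim\{p\in\PP^r : H^{-a}(C|_p)\ne0\}\le a\qquad\text{for all } a\ge0.$$

\begin{lem}\label{negligible}
1) Let $C$ be negligible, and let $P$ be a bounded complex of vector bundles in degrees $\le0$. Then $C\otimes P$ is negligible, and $\mathbb H^1(C\otimes P)=0$.

2) If $2\le i\le\tau$ and $u\ge N_i+\nu_i$, then $\Lambda^uG_i$ is negligible.
\end{lem}

\begin{proof}
1) By the K\"unneth formula, $H^{-a}((C\otimes P)|_p)\neq0$ implies $H^{-a'}(C|_p)\ne0$ for some $a'\le a$. So $C\otimes P$ is negligible.

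Over the local ring at $p$, a bounded complex of free modules is homotopy equivalent to a minimal one, whose ranks are the dimensions of the cohomology spaces of the fiber. The cohomology sheaf $\mathcal H^{-a}(C\otimes P)$ therefore has support of dimension at most $a$. Thus $H^{a+1}(\mathcal H^{-a}(C\otimes P))=0$ for every $a$, and the hypercohomology spectral sequence gives the vanishing.

2) Put $w=u-N_i$, so that $w\ge\nu_i\ge1$. Suppose that $H^{-a}(\Lambda^uG_i|_p)\ne0$. By (P1) and Lemma \ref{fiber}, we have $u-a\le N_i+c_i(p)$, and also $c_i(p)\ge1$ if $a\ge1$. In all cases
$$c_i(p)\ge c:=\max(1,w-a).$$
By the definition of $\nu_i$, a component of the closed set $\{c_i\ge c\}$ is either a point or has dimension at most $\nu_i-c\le w-c\le a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
Put $b=\sum b_j$ and $\kappa=b+\sum_{i=2}^\tau\nu_i$, and let $k>\kappa$. We have $\det E^*=\OO(\gamma)$, where
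$$\gamma=\sum_{j=1}^\tau\big((j+1)a_j-jb_j\big)=b+(\tau+1)N_{\tau+1}-\sum_{i=2}^\tau N_i.$$
Let $m=N_{\tau+1}-1$. Since $E\simeq\Lambda^mE^*\otimes\OO(-\gamma)$, property (P2) gives
$$M_k=\mathbb H^1\big(\Lambda^mG_{\tau+1}\otimes\OO(k-\gamma)\big).$$

We filter $\Lambda^mG_{\tau+1}$ by applying (P3) to the sequences (\ref{strands}), for $i=\tau,\tau-1,\dots,2$ in turn. Step $i$ produces quotients of the form
$$\Lambda^{u_i}G_i\otimes\bigotimes_{j=i}^{\tau}\Lambda^{u_{j+1}-u_j}L_j,\qquad 0\le u_i\le\dots\le u_{\tau+1}=m.$$
If $u_i\ge N_i+\nu_i$, we do not refine this quotient any further. By Lemma \ref{negligible}, none of its twists has $\mathbb H^1$. As $G_2=L_1$, the other quotients left at the end are the complexes
$$Q=\bigotimes_{j=1}^{\tau}\Lambda^{u_{j+1}-u_j}L_j,$$
where $u_1=0$, $u_{\tau+1}=m$, and $u_i\le N_i+\nu_i-1$ for $2\le i\le\tau$.

The term of $Q$ in degree $-a$ is a sum of copies of $\OO(t-a)$, with
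$$t=\sum_{j=1}^\tau(j+1)(u_{j+1}-u_j)=(\tau+1)m-\sum_{i=2}^\tau u_i.$$
Consequently
$$\gamma-t=b+\tau+1+\sum_{i=2}^\tau(u_i-N_i)\le b+\tau+1+\sum_{i=2}^\tau(\nu_i-1)=\kappa+2.$$
So the term of $Q(k-\gamma)$ in degree $-a$ is a sum of line bundles of degree at least $-a-1$. Such line bundles have no $H^{a+1}$, and $\mathbb H^1(Q(k-\gamma))=0$.

After twisting by $\OO(k-\gamma)$, no quotient of the filtration has $\mathbb H^1$. Hence $M_k=0$.
\end{proof}

\section{The section ring over a finite linear section}

From now on $X$ has no intermediate cohomology, and
$$M=\operatorname{coker}(S\to R)=\bigoplus_kH^1(\II_X(k)).$$
We put $\rho_j=h_0+\dots+h_j$, with $h_j=0$ for $j>\tau$.

Let $\Pi\subset\PP^r$ be a linear space of dimension $e$ which meets $X$ transversally, in a set $\Gamma$ of $d$ points. Its $n$ equations form a regular sequence on $R$. So $\bar R=R/I_\Pi R$ is Cohen--Macaulay of dimension $1$, and $\dim\bar R_j=\rho_j$. Having positive depth, $\bar R$ embeds in $\bigoplus_jH^0(\OO_\Gamma(j))$. After choosing vectors which represent the points of $\Gamma$, we may regard $\bar R_j$ as a subspace of the space $\CC^\Gamma$ of functions on $\Gamma$. It contains the image $\bar S_j$ of $S_j$.

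If $Y\subset\Pi$ is a linear subspace, and $U$ is the space of linear forms on $\Pi$ vanishing on $Y$, then
\begin{equation}\label{quotient}
\dim(M/I_YM)_i=\rho_i-\dim\big(U\bar R_{i-1}+\bar S_i\big).
\end{equation}
Here the product of two spaces of functions means the span of the pointwise products.

A finite subset of $\PP^w$ is in \emph{general linear position} if any $w+1$ or fewer of its points are linearly independent. By the general position theorem (\cite[Chapter III]{ACGH}), this holds for the intersection of an irreducible nondegenerate complex variety of codimension $w\ge1$ with a general $\PP^w$. That intersection has at least $w+1$ points.

The next lemma is a variant of Castelnuovo's estimate for the Hilbert function of such a set.

\begin{lem}\label{limit}
Let $T$ be a finite set, and let $\varphi:T\to\CC^w\subset\PP^w$ be a map whose image is in general linear position. Let $W\subset\CC^T$ consist of the pull-backs of the affine linear functions. Let $H$ and $K$ be subspaces of $\CC^T$. For each nonempty fiber $F$ of $\varphi$, let $K_F\subset\CC^T$ be the space of restrictions to $F$ of elements of $K$, extended by zero. Put $\widehat K=\bigoplus_FK_F$. Then there is a nowhere vanishing $\ell\in W$ such that
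$$\dim(\ell H+WK)\ge\min\big(\dim(H+\widehat K),\ \dim H+w\big).$$
\end{lem}

\begin{proof}
Let $\mu$ be the right hand side. Adding to $H$ one space $K_F$ at a time, we find a set $\mathcal A$ of at most $w$ fibers such that $\dim(H+\sum_{F\in\mathcal A}K_F)\ge\mu$.

By general position, some $\ell_0\in W$ vanishes on the fibers in $\mathcal A$ and nowhere else. Also, for each $F\in\mathcal A$, some $g_F\in W$ is equal to $1$ on $F$ and to $0$ on the other fibers in $\mathcal A$. For $f\in K$, the function
$$\frac{t\,g_F\,f}{\ell_0+t}$$
tends, as $t\to0$, to the restriction of $f$ to $F$ extended by zero. Linear independence is an open condition. So for small $t\neq0$ the function $\ell=\ell_0+t$ vanishes nowhere, and $\dim(H+\ell^{-1}WK)\ge\mu$. It remains to multiply by $\ell$.
\end{proof}

We first apply this to a general $\Pi$.

\begin{pro}\label{generalY}
1) For each $i\ge1$ there is a linear space $Y\subset\PP^r$ of dimension $e-1$ such that
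$$\dim(M/I_YM)_i\le\max(0,\ h_i-e).$$

2) We have $h_i\ge e$ for $0<i<\tau$, and $h_\tau\ge1$.
\end{pro}

\begin{proof}
Take $\Pi$ general, and represent the points of $\Gamma$ in an affine chart of $\Pi$. Apply Lemma \ref{limit} to the inclusion $\Gamma\subset\Pi$, with $w=e$, $H=\bar R_{i-1}$ and $K=\bar S_{i-1}$. Then $\widehat K=\CC^\Gamma$ and $WK=\bar S_i$. We get a linear form $\ell$ on $\Pi$ with
$$\rho_i\ge\dim(\ell\bar R_{i-1}+\bar S_i)\ge\min(d,\ \rho_{i-1}+e).$$
By (\ref{quotient}), assertion 1) holds for the hyperplane $Y=\{\ell=0\}$ of $\Pi$.

As $R$ is Cohen--Macaulay, all the $h_i$ are nonnegative. So $h_\tau\ge1$, and $\rho_i<d$ for $i<\tau$. Assertion 2) now follows from the same inequality.
\end{proof}

Next we take $\Pi$ general through a given point $p$. Since $X$ is smooth and not linear, it is not a cone. Hence $p$ lies outside the embedded tangent space $T_z$ at a general point $z\in X$, and the projection from $p$ is generically finite on $X$. We denote by $a(p)$ its degree onto its image.

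The points with $a(p)\ge2$ were studied by B.~Segre, by A.~Calabri and C.~Ciliberto (\cite{CC}), and by A.~Noma (\cite{No1}). The following lemma belongs to their theory. We include a proof of the form we need.

\begin{lem}\label{centers}
Let $\Sigma\subset\PP^r$ be an irreducible curve with $a(p)\ge2$ for all $p\in\Sigma$. Then some point of $\Sigma$ lies on a line $L\subset X$ such that the image of $X$ under the projection from $L$ has dimension less than $n$.
\end{lem}

\begin{proof}
The triples $(p,z,z')\in\Sigma\times X\times X$ of distinct collinear points dominate $\Sigma\times X$. By generic smoothness, we can choose $z'$ as a holomorphic function of $(p,z)$ on a small open set, on which $p$ is a smooth point of $\Sigma$ and $p\notin T_z$. Lifting to $\CC^{r+1}$, we may write
$$z'(u,v)=z(u)+\alpha(u,v)\,p(v),\qquad\alpha\neq0,$$
where $u$ and $v$ are local coordinates on $X$ and $\Sigma$.

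Differentiation in $u$ gives $T_z\subset\langle T_{z'},p\rangle$. Since $p\notin T_z$, it follows that $\langle T_z,p\rangle=\langle T_{z'},p\rangle$. Differentiation in $v$ shows that this space contains the tangent line $L$ to $\Sigma$ at $p$. So $L$ meets $T_z$. Fix $p$. The projection from $L$ then has rank less than $n$ on a nonempty open subset of $X$, and the closure $X'\subset\PP^{r-2}$ of the image of $X$ has dimension less than $n$.

We now show that $L\subset X$. A nonempty fiber of $X\setminus L\to X'$ contains a curve lying in a plane through $L$. The closure of this curve meets $L$, so $X\cap L$ contains a point $o$. Suppose that $X\cap L$ is finite. It is curvilinear and $X$ is smooth, so its ideal $J\subset\OO_{X,o}$ is generated by a regular sequence of length $n$. The closure of the graph of the projection is the blow-up of $X$ along $X\cap L$. Its fiber over $o$ is $\PP(J/\mm_oJ)$, embedded in $\PP^{r-2}$ as a linear space of dimension $n-1$. This linear space lies in $X'$, and so equals $X'$. But $X'$ spans $\PP^{r-2}$, which gives $e=1$, a contradiction.
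\end{proof}

\begin{pro}\label{point}
Every irreducible curve in $\PP^r$ contains a point $p$ such that
$$\dim(M/I_pM)_i\le\max(0,\ h_i-e+1)\qquad\text{for all } i\ge2.$$
\end{pro}

\begin{proof}
If the curve contains a point $p$ with $a(p)=1$, we choose it. Otherwise we choose $p$ and a line $L\ni p$ as in Lemma \ref{centers}. Put $a=a(p)$.

Let $\Pi$ be general among the linear spaces of dimension $e$ through $p$. It is transverse to $X$ away from $p$ by Bertini's theorem. If $p\in X$, it is also transverse at $p$, because $X$ is smooth. Put $T=\Gamma\setminus\{p\}$ and $\varepsilon=d-|T|\in\{0,1\}$.

The projection from $p$ restricts to a map $\varphi:T\to\PP^{e-1}$. Its image is a general finite linear section of the image of $X$, which is nondegenerate of codimension $e-1$. So $\varphi(T)$ is in general linear position and has at least $e$ points. Each nonempty fiber $F$ consists of $a$ points on a line $D_F$ through $p$.

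Let $W$ be the space of linear forms on $\Pi$ vanishing at $p$. We choose the representatives of the points of $T$ so that one of these forms equals $1$ on $T$. Let $H\subset\CC^T$ be the image of $\bar R_{i-1}$. Lemma \ref{limit}, with $K=H$ and $w=e-1$, gives
$$\dim WH\ge\min(\dim\widehat H,\ \dim H+e-1).$$
We claim that
\begin{equation}\label{growth}
\dim WH\ge\min(|T|,\ \dim H+e-1).
\end{equation}

If $a\le i$, the forms of degree $i-1$ take arbitrary values on each fiber. Then $\widehat H=\CC^T$, and the claim holds.

Suppose that $a>i$, so that $p\in L\subset X$. As $\Gamma$ is finite, $D_F$ is not contained in $X$. Thus $L$ and $D_F$ span a plane $P\not\subset X$. The set $(X\cap P)\setminus L$ is a fiber of the projection from $L$. It has no isolated point, since the image of that projection has dimension less than $n$. Hence $(X\cap P)_{\rm red}$ is a plane curve, and it contains $F$ and $p$. On a plane curve, every section of $\OO(i-1)$ is the restriction of a form. So each $s\in R_{i-1}$ agrees on $F\cup\{p\}$ with a form of degree $i-1$ on $D_F$.

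Since $a>i$, this form is determined by its values on $F$. The space $H_F$ is thus identified with the space of all forms of degree $i-1$ on $D_F$, and evaluation at $p$ is a nonzero linear function on $H_F$. We get in this way at least $e$ linearly independent functions on $\widehat H=\bigoplus H_F$, one for each fiber. On the image of $s$ they all take the value $s(p)$. Therefore $\dim\widehat H\ge\dim H+e-1$, and (\ref{growth}) is proved.

The space $W\bar R_{i-1}$ is $WH$, extended by zero at $p$ if $p\in\Gamma$. Some element of $S_i$ does not vanish at $p$, and $\dim H\ge\rho_{i-1}-\varepsilon$. Hence
$$\dim(W\bar R_{i-1}+\bar S_i)\ge\dim WH+\varepsilon\ge\min(d,\ \rho_{i-1}+e-1).$$
We conclude by (\ref{quotient}), applied to $Y=\{p\}$.
\end{proof}

\section{Proof of Theorem \ref{hvector}}

The module $M$ has finite length, and $M_0=0$. Since $R$ has regularity $\tau$, its minimal generators have degree at most $\tau$, and its minimal relations have degree at most $\tau+1$. A presentation of $M$ is obtained from that of $R$ by deleting the generator $1$. So Theorem \ref{top} applies to $M$. As $X$ is nondegenerate,
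$$b_1=\dim R_1-(r+1)=h_1-e.$$
The other terms in Theorem \ref{top} are controlled by the following proposition.

\begin{pro}\label{levels}
For $2\le i\le\tau$, we have $b_i+\nu_i\le\max(1,\ h_i+n+1-e)$.
\end{pro}

\begin{proof}[Proof of Theorem \ref{hvector}]
Let $m$ be the right hand side of the inequality to be proved. By Theorem \ref{top} and Proposition \ref{levels},
$$H^1(\II_X(m-1))=M_{m-1}=0.$$
For $2\le i\le n$, the groups $H^i(\II_X(m-i))=H^{i-1}(\OO_X(m-i))$ vanish by hypothesis. We have $m\ge\tau+1$, because $h_1\ge e$ and each of the $\tau-1$ terms of the sum is positive. As $R$ is $\tau$-regular, this gives
$$H^{n+1}(\II_X(m-n-1))=H^n(\OO_X(m-n-1))=0.$$
Finally, $H^i(\II_X(m-i))=H^i(\OO_{\PP^r}(m-i))=0$ for $i>n+1$. Hence $\reg X\le m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levels}]
Fix a linear space $Y$ as in Proposition \ref{generalY}. Let $c\ge1$, and let $\Sigma$ be an irreducible closed subvariety of dimension $\sigma\ge1$ on which $c_i\ge c$. We show that
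\begin{equation}\label{stratum}
b_i+c+\sigma\le h_i+n+1-e.
\end{equation}

1) Assume that $\sigma\le n$. We apply Proposition \ref{point} to a curve in $\Sigma$, and find $p\in\Sigma$ with
$$0<b_i+c\le b_i+c_i(p)=\dim(M/I_pM)_i\le\max(0,\ h_i-e+1).$$
Thus $b_i+c\le h_i-e+1$, and (\ref{stratum}) follows.

2) Assume that $\sigma\ge n+1$. Since $Y$ has codimension $n+1$, the set $\Sigma\cap Y$ is nonempty, of dimension at least $\sigma-n-1$. Put $V=(\mm M/I_YM)_i$, and let $\mathbf P$ be the projective space of lines in $V^*$. Consider the closed set
$$Z=\{(p,[\lambda])\in(\Sigma\cap Y)\times\mathbf P : \lambda\text{ vanishes on }(I_pM/I_YM)_i\}.$$
Its fiber over $p$ has dimension $c_i(p)-1\ge c-1$. So $\dim Z\ge\sigma-n-2+c$.

The projection $Z\to\mathbf P$ is injective. Indeed, if $p\ne q$ then $I_p+I_q=\mm$, so a linear form which satisfies the condition at both points is zero. It follows that $\dim V\ge c+\sigma-n-1$, and
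$$0<b_i+c+\sigma-n-1\le b_i+\dim V=\dim(M/I_YM)_i\le\max(0,\ h_i-e).$$
This again gives (\ref{stratum}).

If there is at least one pair $(c,\Sigma)$, the proposition is proved. Otherwise $\nu_i=1$. In that case $b_i\le\dim(M/I_YM)_i\le\max(0,h_i-e)$, and so $b_i+\nu_i\le\max(1,h_i+1-e)$.
\end{proof}

This completes the proof of Theorem \ref{hvector}, and with it the proofs of Theorem \ref{main} and of the two corollaries.

\section{Examples and questions}

\textsc{Examples}

\begin{exa}\label{scroll}
Let $X$ be a general divisor of bidegree $(b,1)$, with $b\ge3$, on the Segre variety $\PP^1\times\PP^n\subset\PP^{2n+1}$.

It is a smooth rational scroll, so it has no intermediate cohomology. We have $d=b+n$ and $e=n+1$. The space $M_k=H^1(\OO_{\PP^1\times\PP^n}(k-b,k-1))$ is nonzero exactly for $1\le k\le b-2$. Hence $\reg X=b=d-e+1$, and Theorem \ref{main} is sharp for every $n$.
\end{exa}

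\begin{exa}
Let $X\subset\PP^r$ be any isomorphic projection of the cubic Veronese embedding of $\PP^3$.

Here $7\le r\le19$, $d=27$ and $(h_0,h_1,h_2)=(1,16,10)$. The conjectured bound is $31-r$. Theorem \ref{hvector} gives
$$\reg X\le\max(38-2r,\ 22-r).$$
More generally, by Terracini's lemma, Corollary \ref{fano} applies to every isomorphic projection of the $m$-th Veronese embedding of $\PP^n$, for all $n$ and all $m\ge3$.
\end{exa}

\begin{exa}
Let $M=(S/J)(-1)$, where $J$ is generated by a regular sequence of $r-\sigma$ linear forms and $\sigma+1$ forms of degree $\tau$.

For $2\le i\le\tau$, the function $c_i$ equals $1$ on a linear space of dimension $\sigma$ and vanishes elsewhere. So $\nu_i=\sigma+1$. The top degree of $M$ is $1+(\tau-1)(\sigma+1)$, and Theorem \ref{top} is sharp for all $\sigma$ and $\tau$.
\end{exa}

\medskip
\textsc{Questions}
\medskip

For $r\le2n$, Theorem \ref{hvector} gives only
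$$\reg X\le d-e+1+(\tau-1)(n+1-e).$$
The loss comes from Lemma \ref{limit}, which uses no more than $e$ points of $\Gamma$. Smooth varieties of small codimension are very special, so one may expect a better estimate for them.

\begin{que}
Let $X$ have no intermediate cohomology, with $r\le 2n$. Is it still true that $\sum_{i=2}^\tau(b_i+\nu_i)\le\sum_{i=2}^\tau h_i$?
\end{que}

A positive answer would remove the hypothesis on $r$ from Theorem \ref{main}.

Theorem \ref{top} applies to the module $M$ of any smooth variety. In the presence of intermediate cohomology, however, $\bar R_i$ no longer embeds in $\CC^\Gamma$. The kernel may contribute to $(M/I_pM)_i$, and our argument does not bound this contribution.

\begin{que}
Can Theorem \ref{top} be extended from $M$ to a complex carrying all the modules $\bigoplus_kH^i(\II_X(k))$, $1\le i\le n$, so as to give $\reg X\le d-e+1$ for every smooth variety with $r\ge2n+1$?
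\end{que}

\end{document}
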